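\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Sections with two zeros]
{Sections with two zeros and restricted cotangent bundles on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brenner and Hein which classifies the
bundles $\Omega_{\PP^r}(1)|_C$ for elliptic curves $C \subset \PP^r$, in any
characteristic. Both implications follow from computing the dimension of one
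projective variety. We also include a proof of their formula for the
Hilbert-Kunz function over an elliptic curve.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the classification of the restrictions
of the cotangent bundle of projective space to an elliptic curve $C$. Following
Brenner and Hein \cite{BH}, we call a vector bundle $F$ of rank $r$ on $C$ a
\emph{restricted twisted cotangent bundle} if
$F \cong \iota^*\Omega_{\PP^r}(1)$ for some closed embedding
$\iota: C \to \PP^r$. They proved in \cite[Theorem 3.1]{BH} that a bundle of rank
$r \geq 3$ without global sections is of this form exactly when its
indecomposable summands have slope less than $-1$ and it belongs to none of
three exceptional families. For later work on restricted tangent bundles,
including their semistability on a general elliptic curve in $\PP^r$, see the
survey \cite{CLV}. We know of no proof of the classification other than the
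original one.

That proof passes to $E=F^\vee$ and looks for an $(r+1)$-dimensional generating
subspace $W \subseteq H^0(E)$ in which no nonzero section vanishes on a divisor of
degree two. A count of Schubert conditions shows that $W$ exists if two
numerical conditions hold \cite[Corollary 2.5]{BH}. The bundles violating these
conditions are then listed \cite[Lemmas 2.6, 2.7]{BH}. Finally they are excluded
case by case, by constructing a section with two zeros in any given $W$
\cite[Lemmas 2.8, 2.9]{BH}. One of the cases needs an intersection computation on
$C \times C$.

We keep from \cite{BH} the passage to $E$ and the use of a general subspace $W$.
What we add is the observation that the dimension count is also
\emph{necessary}. The sections with two zeros form a closed subset
$Z(E) \subseteq \PP(H^0(E))$. Its dimension can be computed exactly, because a
nonzero section has only finitely many zeros. If this dimension is too large, then
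$Z(E)$ meets every $r$-plane by the projective dimension theorem. This gives,
for a globally generated bundle $E$ on a curve of any genus,
$$E^\vee \text{ is a restricted twisted cotangent bundle}
\iff \dim Z(E) \leq h^0(E)-r-2 \, .$$
So no section has to be constructed, and neither the computation on $C\times C$
nor the preliminary study of embeddings into Grassmannians is needed. On an
elliptic curve a single additive invariant of $E$ turns the inequality into the
list of exceptions.

In section 1 we recall what we need from Atiyah's work. Section 2 contains the
criterion above, and in section 3 we deduce the classification
(Theorem \ref{classification}). No result of \cite{BH} is assumed.

Section 4 is independent of sections 2 and 3. It treats the other general
theorem of \cite{BH}, the formula for the Hilbert-Kunz function of a homogeneous
primary ideal, which extends computations of Buchweitz-Chen \cite{BC},
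Monsky \cite{Mo} and Fakhruddin-Trivedi \cite{FT}. Here the method is that of
\cite{BH} and \cite{Br}, and the gain is smaller: a monotonicity argument replaces
the case distinction by the Hasse invariant.

\section{Sections of indecomposable bundles}

We work over an algebraically closed field $k$ of arbitrary characteristic. In
this section $C$ is an elliptic curve. We write $\mu(G)=\deg(G)/\rk(G)$ for the
slope of a bundle $G$. Riemann-Roch and Serre duality read
$h^0(G)-h^1(G)=\deg(G)$ and $h^1(G)=h^0(G^\vee)$. The following facts are
classical; see \cite[Appendix A]{Tu} for (i) and
\cite[Lemma 15, Theorem 5]{At} for (ii).

\begin{proposition}
\label{atiyah}
On an elliptic curve the following hold.
\begin{itemize}
\item[(i)] Indecomposable bundles are semistable. Hence a bundle of coprime rank
and degree is indecomposable if and only if it is stable.
\item[(ii)] For each $t \geq 1$ there is a unique indecomposable bundle $U_t$ of
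rank $t$ and degree $0$ with a nonzero section. We have $h^0(U_t)=1$ and
$U_1=\O_C$, and $U_2$ is an extension of $\O_C$ by $\O_C$. Every indecomposable
bundle of rank $t$ and degree $0$ is isomorphic to $L \otimes U_t$ for a unique
$L \in \Pic^0(C)$.
\end{itemize}
\end{proposition}

Let $G$ be indecomposable and let $A$ be a line bundle. Put $\epsilon_A(G)=1$ if
$G \cong A \otimes U_{\rk(G)}$, and $\epsilon_A(G)=0$ otherwise. A semistable bundle
has $h^0=0$ if its degree is negative and $h^1=0$ if its degree is positive.
Together with (ii) this gives
\begin{equation}
\label{sections}
h^0(G \otimes A^{-1}) = \max \{0,\ \deg(G)-\rk(G)\deg(A)\} + \epsilon_A(G) \, .
\end{equation}
If $\mu(G)$ is an integer, then $\epsilon_A(G)=1$ for exactly one $A$, and this $A$
has degree $\mu(G)$. Otherwise $\epsilon_A(G)=0$ for all $A$.

The next lemma is well known (compare \cite[Lemma 1.2]{BH}).

\begin{lemma}
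\label{generated}
A bundle $E$ with $h^1(E)=0$ is globally generated if and only if all its
indecomposable summands have slope greater than $1$.
\end{lemma}

\begin{proof}
We may assume that $E$ is indecomposable. Since $h^1(E)=0$, the cokernel of the
evaluation map at a point $P$ is $H^1(E(-P))$, which has dimension
$h^0(E^\vee(P))$. Every line bundle of degree $-1$ has the form $\O_C(-P)$. So by
\eqref{sections} this dimension is zero for all $P$ exactly when $\mu(E)>1$.
\end{proof}

\section{Sections with two zeros}

In this section $C$ is a smooth connected projective curve of any genus, and $E$
is a vector bundle of rank $r \geq 1$ on $C$. We denote by $\PP(V)$ the space of
lines in a vector space $V$, and we put $\dim \emptyset=-1$.

Let $C^{(2)}$ be the projective surface of effective divisors of degree two on
$C$, and set
$$J := \{ (D,[s]) \in C^{(2)} \times \PP(H^0(E)) \mid s|_D=0 \} \, .$$
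The spaces $H^0(E|_D)$ form a vector bundle on $C^{(2)}$, so $s|_D=0$ is a closed
condition. Hence the image $Z(E)$ of $J$ in $\PP(H^0(E))$ is closed. A nonzero
section vanishes on only finitely many divisors $D$. Thus $J \to Z(E)$ has finite
fibers, and
\begin{equation}
\label{finite}
\dim Z(E)=\dim J \, .
\end{equation}

Let $W \subseteq H^0(E)$ be a subspace of dimension $r+1$ which generates $E$. The
kernel of $W \otimes \O_C \to E$ is a line subbundle, so it defines a morphism
$f_W: C \to \PP(W)$. Pulling back the Euler sequence
$$0 \lra \O(-1) \lra W \otimes \O \lra \shT_{\PP(W)}(-1) \lra 0$$
shows that $E \cong f_W^*\shT_{\PP(W)}(-1)$, that is,
$E^\vee \cong f_W^*\Omega_{\PP(W)}(1)$.

\begin{lemma}
\label{embedding}
The morphism $f_W$ is an embedding if and only if $\PP(W) \cap Z(E)=\emptyset$.
\end{lemma}

\begin{proof}
A nonzero $s \in W$ gives a section of $\shT_{\PP(W)}(-1)$. Its zero scheme is
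defined by the linear equations $x \wedge s=0$, so it is the reduced point $[s]$.
Therefore the scheme-theoretic fiber $f_W^{-1}([s])$ is the zero scheme of
$s \in H^0(E)$. Now $f_W$ separates points and tangent vectors exactly when no
fiber contains a divisor of degree two.
\end{proof}

\begin{proposition}
\label{criterion}
The dual $E^\vee$ is a restricted twisted cotangent bundle if and only if $E$ is
globally generated and $\dim Z(E) \leq h^0(E)-r-2$.
\end{proposition}

\begin{proof}
For a closed subset $Z \subseteq \PP^N$ there is an $r$-plane disjoint from $Z$ if
and only if $\dim Z+r<N$, and then a general $r$-plane is disjoint from $Z$.
Indeed, one direction is the projective dimension theorem
\cite[Theorem I.7.2]{Ha}, and the other follows by cutting with $N-r$ general
hyperplanes. For $Z=\emptyset$ the inequality just says $r \leq N$. We apply this to
$Z(E)$, with $N=h^0(E)-1$.

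Suppose that $E \cong \iota^*\shT_{\PP(W)}(-1)$ for an embedding
$\iota: C \to \PP(W)$. By the Euler sequence $W$ generates $E$, and
$W \to H^0(E)$ is injective because $H^0(\iota^*\O(-1))=0$. So $\iota=f_W$, and the
$r$-plane $\PP(W)$ misses $Z(E)$ by Lemma \ref{embedding}. This gives the
inequality.

Conversely, suppose that both conditions hold, and let $W$ be spanned by a general
tuple in $H^0(E)^{r+1}$. Then $\PP(W)$ is an $r$-plane which misses $Z(E)$.
Evaluation at a point $P$ maps $H^0(E)^{r+1}$ linearly onto the space of
$r \times (r+1)$ matrices, in which the matrices of rank less than $r$ have
codimension two. Since $P$ moves on a curve, a general tuple generates $E$ at
every point. So $f_W$ is defined, and it is an embedding by
Lemma \ref{embedding}.
\end{proof}

\section{The restricted cotangent bundles of an elliptic curve}

Let $C$ be elliptic again. Let $E=\bigoplus E_i$ be a bundle of rank $r$ and degree
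$d$, where the $E_i$ are indecomposable of slope greater than $1$. Then
$h^1(E)=0$, $h^0(E)=d$, and $E$ is globally generated. We define the
\emph{weight} of $E_i$ to be
$$w(E_i):=\min \{\rk(E_i),\ \deg(E_i)-\rk(E_i)\} \geq 1 \, .$$
It equals the rank if $\mu(E_i) \geq 2$. It equals $1$ exactly when $E_i$ is a line
bundle or $\deg(E_i)=\rk(E_i)+1$. For $A \in \Pic^2(C)$ we put
$$w:=\sum_i w(E_i) \, , \qquad n_A:=\sum_i \epsilon_A(E_i) \, , \qquad
a:=d-r-w \, .$$
Then $a=\sum_i \max\{0,\deg(E_i)-2\rk(E_i)\}$. So $a>0$ if and only if some $E_i$
has slope greater than $2$, and \eqref{sections} becomes
\begin{equation}
\label{twist}
h^0(E \otimes A^{-1})=a+n_A \, .
\end{equation}

\begin{lemma}
\label{numerical}
The bundle $E^\vee$ fails to be a restricted twisted cotangent bundle if and only
if one of the following holds.
\begin{itemize}
\item[(a)] Some $E_i$ has slope greater than $2$, and $w \leq 2$.
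\item[(b)] Some $A \in \Pic^2(C)$ satisfies $n_A \geq 1$ and $w-n_A \leq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{criterion} and \eqref{finite}, failure means that $\dim J$ is at
least the nonnegative number $d-r-1=a+w-1$. Map $J$ to the curve $\Pic^2(C)$ by
$(D,[s]) \mapsto \O_C(D)$. The fiber over $A$ is the family of the spaces
$\PP(H^0(E(-D)))$ for $D \in |A| \cong \PP^1$. By \eqref{twist} it is empty if
$a+n_A=0$, and it has dimension $a+n_A$ otherwise.

Only finitely many $A$ have $n_A \geq 1$. The fiber over such an $A$ has dimension
at least $a+w-1$ exactly when $w-n_A \leq 1$, which is (b). The rest of $J$ is empty
if $a=0$ and has dimension $a+1$ if $a>0$. So it has dimension at least $a+w-1$
exactly in case (a).
\end{proof}

We can now prove the classification.

\begin{theorem}[{Brenner-Hein \cite[Theorem 3.1]{BH}}]
\label{classification}
A vector bundle $F$ of rank $r \geq 3$ with $h^0(F)=0$ on an elliptic curve is a
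restricted twisted cotangent bundle if and only if it has the following four
properties.
\begin{itemize}
\item[(i)] All indecomposable summands of $F$ have slope less than $-1$.
\item[(ii)] $F$ is not the direct sum of a stable bundle of degree $-r$ and a line
bundle.
\item[(iii)] $F$ is not the direct sum of a stable bundle of degree $m-r-1$ and
$L^{\oplus m}$, for any $L \in \Pic^{-2}(C)$ and $0<m \leq r-2$.
\item[(iv)] $F$ does not fit into an exact sequence
$0 \to L^{\oplus (r-1)} \to F \to M \to 0$ with line bundles $L$, $M$ such that
$\deg(M) \leq \deg(L)=-2$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $E=F^\vee$, so that $h^1(E)=0$. Property (i) is necessary by
Proposition \ref{criterion} and Lemma \ref{generated}, and we assume it from now on.
In terms of $E$, the negations of (ii), (iii) and (iv) are:
\begin{itemize}
\item[(II)] $E \cong G \oplus N$, with $G$ stable of rank $r-1$ and degree $r$, and
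$N$ a line bundle;
\item[(III)] $E \cong G \oplus A^{\oplus m}$, with $G$ stable of some rank $t \geq 2$
and degree $t+1$, $A \in \Pic^2(C)$ and $m \geq 1$;
\item[(IV)] there is an exact sequence $0 \to N \to E \to A^{\oplus (r-1)} \to 0$,
with $A \in \Pic^2(C)$ and $N$ a line bundle of degree at least $2$.
\end{itemize}
We have to show that one of these holds if and only if (a) or (b) of
Lemma \ref{numerical} holds.

Assume (a). A summand of slope greater than $2$ has rank equal to its weight, so its
rank is at most $2<r$. Hence there is exactly one further summand, and both have
weight $1$. The first is then a line bundle. The second has rank $r-1 \geq 2$, and
therefore degree $r$. This is (II).

Assume (b). Write $E=G \oplus A^{\oplus m}$, where $G$ is the sum of those $E_i$ which
are not isomorphic to $A$. A summand $A \otimes U_t$ contributes $t-1$ to $w-n_A$,
and any other summand contributes its weight. So $G$ is zero, or $A \otimes U_2$, or
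indecomposable of weight $1$. If $G$ is zero or $A \otimes U_2$, then (IV) holds with
$N=A$. If $G$ is a line bundle, then (IV) holds with $N=G$. Otherwise $G$ has rank
$t \geq 2$ and degree $t+1$, and $m=n_A \geq 1$. This is (III).

Conversely, (III) gives $w=m+1$ and $n_A=m$, hence (b). In (II), either
$\deg(N)=2$, which is a case of (III), or $\deg(N)>2$ and $w=2$, which is (a). In
(IV), the right exactness of $H^1$ gives $h^1(E \otimes A^{-1}) \geq r-1$. By
\eqref{twist} and Riemann-Roch,
$$a+n_A \geq (d-2r)+(r-1)=a+w-1 \, .$$
Moreover $w \geq 2$, since $w=1$ would force $d=r+1$, whereas $d \geq 2r$. So
$n_A \geq w-1 \geq 1$, which is (b).
\end{proof}

\begin{remark}
Lemma \ref{numerical} also covers $r=2$. Then $w \leq 2$, so any summand of slope at
least $2$ leads to (a) or (b). Only the stable bundles of rank two and degree three
remain, and they correspond to the plane cubics.
\end{remark}

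\section{The Hilbert-Kunz function of a homogeneous ideal}

Now let $k$ have characteristic $p>0$, and let $\O(1)$ be a very ample line bundle of
degree $\delta$ on the elliptic curve $C$. For $q=p^e$ we write $S^q$ for the pull-back
of a bundle $S$ under the $e$-th power of the absolute Frobenius. Periodicity always
refers to the variable $e$.

If $S$ is semistable, then so is every $S^q$. We recall the standard argument
(see \cite{MR}). By Cartier descent \cite[Theorem 5.1]{Ka}, a subbundle of $S^p$ which
is preserved by the canonical connection is the pull-back of a subbundle of $S$.
Suppose that $S^p$ is not semistable, and let $G$ be its maximal destabilizing
subbundle. The connection induces an $\O_C$-linear map
$G \to (S^p/G) \otimes \Omega_C \cong S^p/G$, which vanishes for reasons of slope. So
$G$ descends and destabilizes $S$, a contradiction.

\begin{lemma}
\label{sum}
Let $S$ be semistable of rank $\rho$. Put $\nu=-\mu(S)/\delta$,
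$\pi(q)=\lceil q\nu \rceil-q\nu$ and $\eta(q)=h^1(S^q(\lceil q\nu \rceil))$.
\begin{itemize}
\item[(i)] The function $\pi$ is eventually periodic. The function $\eta$ is eventually
constant, and $\eta(q)=0$ unless $q\nu$ is an integer.
\item[(ii)] For every integer $M>q\nu$ we have
\begin{align*}
\sum_{m \leq M} h^0(S^q(m)) = {} & \frac{M(M+1)}{2}\,\delta\rho
+ \Big(M+\frac12\Big) q\deg(S) \\
& + \frac{\deg(S)^2}{2\delta\rho}\, q^2
+ \frac{\delta\rho}{2}\,\pi(q)(1-\pi(q)) + \eta(q) \, .
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
The bundle $S^q(m)$ is semistable of degree $\delta\rho(m-q\nu)$. So it has $h^0=0$ for
$m<q\nu$ and $h^1=0$ for $m>q\nu$.

(i) The value $\pi(q)$ depends only on $q$ modulo the denominator of $\nu$. If $q\nu$ is
not an integer, then $\eta(q)=0$ by the above. If $q\nu$ is an integer, then
$G=S^q(q\nu)$ has degree zero, so $\eta(q)=h^0(G)$ and $\eta(pq)=h^0(G^p)$. Pulling back
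sections preserves linear independence, hence $\eta(q) \leq \eta(pq)$. Also
$\eta(q) \leq \rho$, because $h^0(G(-P))=0$ for a point $P$. A bounded nondecreasing
sequence of integers is eventually constant.

(ii) By Riemann-Roch the sum equals
$\eta(q)+\delta\rho\sum_{m=\lceil q\nu \rceil}^{M}(m-q\nu)$. With $y=M-q\nu$ and
$\pi=\pi(q)$, this arithmetic progression has sum
$$\tfrac12 (y-\pi+1)(y+\pi)=\tfrac12 \big(y^2+y+\pi(1-\pi)\big) \, .$$
Now use $y^2+y=M(M+1)-(2M+1)q\nu+q^2\nu^2$ and $\delta\rho\nu=-\deg(S)$.
\end{proof}

\begin{theorem}[{Brenner-Hein \cite[Theorem 4.4]{BH}}]
Let $R=\bigoplus_{m \geq 0} H^0(\O(m))$, and let $I \subset R$ be an $R_+$-primary ideal
with homogeneous generators $f_1,\ldots,f_n$ of degrees $d_1,\ldots,d_n$. Write the
kernel $\Syz(f_1,\ldots,f_n)$ of $\bigoplus_i \O(-d_i) \to \O_C$ as a direct sum of
indecomposable bundles $S_1,\ldots,S_l$, and attach $\nu_j$, $\pi_j$, $\eta_j$ to $S_j$ as
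in Lemma \ref{sum}. Then for every $q=p^e$ we have
$$\dim_k R/(f_1^q,\ldots,f_n^q)=e_{HK}(I)\,q^2+\gamma(q) \, ,$$
with the rational number
$$e_{HK}(I)=\frac{1}{2\delta}\Big(\sum_{j=1}^l \frac{\deg(S_j)^2}{\rk(S_j)}
-\delta^2\sum_{i=1}^n d_i^2\Big)$$
and the eventually periodic function
$$\gamma(q)=\sum_{j=1}^l \frac{\delta\rk(S_j)}{2}\,\pi_j(q)(1-\pi_j(q))
+\sum_{j=1}^l \eta_j(q)-n+1 \, .$$
Each $\eta_j(q)=h^1(S_j^q(\lceil q\nu_j \rceil))$ is eventually constant, and it vanishes
unless $q\nu_j$ is an integer.
\end{theorem}

\begin{proof}
The $f_i$ have no common zero on $C$. Pulling back by Frobenius and twisting therefore
gives exact sequences
$$0 \lra \bigoplus_j S_j^q(m) \lra \bigoplus_i \O(m-qd_i)
\xrightarrow{\ f_1^q,\ldots,f_n^q\ } \O(m) \lra 0 \, .$$
So the part of degree $m$ of $R/(f_1^q,\ldots,f_n^q)$ has dimension
$$h^0(\O(m))-\sum_i h^0(\O(m-qd_i))+\sum_j h^0(S_j^q(m)) \, .$$
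Sum over $m \leq M$ for large $M$, and apply Lemma \ref{sum}(ii) to $\O_C$, the
$\O(-d_i)$ and the $S_j$. The terms containing $M$ are linear in rank and degree, so they
cancel. For $\O_C$ and $\O(-d_i)$ we have $\pi=0$ and $\eta=1$. What remains is the
formula, and the other assertions follow from Lemma \ref{sum}(i).
\end{proof}

\end{document}
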